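\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\dd}{\mathrm d}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\spec}{spec}

\title{A power law for the binding of planar bosons to mobile impurities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $N$ bosons of mass $m$ in the plane, which do not interact with each other and are attracted by a contact force to $n$ impurities of mass $M$. For one immobile impurity the binding energy is proportional to $N$. We prove that for mobile impurities it is asymptotic to a constant times $N^{n(1+m/M)}$, and we express the constant through a renormalised Fr\"ohlich polaron energy. In particular, a single impurity of any finite mass destroys stability of the second kind. We also give two-sided bounds for all $1\le n\le N$, which describe the passage from polynomial to exponential growth. The proofs rest on a division of the kinetic energy among the interacting pairs and on replacing the slowest bosons by a classical field.
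\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to determine how the ground state energy of a planar Bose mixture with contact attraction depends on the numbers of particles. The basic case is one impurity in an ideal Bose gas. If the impurity is held fixed, the bosons bind to it independently and the energy is linear in their number. If it moves, their collisions with it become correlated. We show that these correlations change the order of growth.

We take $N$ bosons of mass $m=1$ with momenta $p_i\in\R^2$, and $n$ impurities of mass $M$ with momenta $q_j\in\R^2$. Put
\[
 \rho=\frac mM>0,\qquad s=1+\rho,\qquad \omega(p)=\frac{|p|^2}2,\qquad
 H_0=\sum_{i=1}^N\omega(p_i)+\rho\sum_{j=1}^n\omega(q_j).
\]
In momentum integrals $\dd p$ is Lebesgue measure divided by $2\pi$, so that $\int\Phi(\omega(p))\,\dd p=\int_0^\infty\Phi(\omega)\,\dd\omega$. For a pair $\alpha=(i,j)$ we write a configuration as $(p,z_\alpha)$. Here $p=p_i$, and $z_\alpha$ consists of $Q=p_i+q_j$ and the momenta of the remaining particles, which we call spectators. The Hamiltonian with a large cutoff $\Lambda$ is
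\[
 H^\Lambda=H_0-\frac1{\gamma_\Lambda}\sum_\alpha A_\alpha^*A_\alpha,\qquad
 (A_\alpha\psi)(z_\alpha)=\int_{\omega(p)\le\Lambda}\psi(p,z_\alpha)\,\dd p,\qquad
 \gamma_\Lambda=\frac{\log(s\Lambda)}s .
\]
The binding energy is
\[
 B_{N,n}=-\lim_{\Lambda\to\infty}\inf\spec H^\Lambda .
\]
In Appendix~\ref{app} we check that this limit exists, that it is the usual zero-range binding energy, and that our units give $B_{1,1}=1$. Imposing Bose symmetry on either species does not change $B_{N,n}$ (Lemma~\ref{lem:pos}). We write $B^{\rm F}_{N,n}$ when the impurities are identical fermions.

\begin{theoremA}[Dell'Antonio--Figari--Teta \cite{DFT}; see also \cite{DR,GH}]
For any finite number of particles in the plane, the Hamiltonian with two-body contact interactions is self-adjoint and bounded below.
\end{theoremA}

The dependence of the bound on the particle number is a separate question. A system is stable of the second kind if its binding energy grows at most linearly. For fermions around an impurity much more is true.

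\begin{theoremB}[Griesemer--Linden \cite{GL}]
Let $n=1$ and replace the $N$ bosons by identical fermions. If $M>1.225\,m$, the binding energy is bounded uniformly in $N$.
\end{theoremB}

Stability of the second kind for two fermionic species of equal mass was obtained recently in \cite{NM}. At the other extreme are bosons that all attract each other. For them Hammer and Son \cite{HS} predicted exponential growth, with ratio about $8.567$ per particle. See Bazak and Petrov \cite{BP} for numerical results, and Frank and Seiringer \cite{FS} for a rigorous treatment of that limit.

For bosons that attract only impurities, few-body energies have been computed \cite{Br}. The general estimates behind Theorem~A are at best exponential in $N$. To our knowledge, even for $n=1$, neither a polynomial upper bound nor a superlinear lower bound was known. We find the exact asymptotics.

The constant involves the following operator. Let $\cF$ be the bosonic Fock space over $L^2(\dd p)$, let $y_1,\dots,y_n$ be the impurity positions, and on $L^2(\R^{2n})\otimes\cF$ set
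\begin{equation}\label{eq:F}
 a_{\delta,\lambda}=\sum_{j=1}^n\int_{\delta<\omega(p)\le\lambda}e^{ip\cdot y_j}a_p\,\dd p,\qquad
 F(\delta,\lambda)=\sup\spec\big(a_{\delta,\lambda}+a_{\delta,\lambda}^*-H_0\big).
\end{equation}
This is the binding energy of a Fr\"ohlich model with two cutoffs. Its renormalised value is
\begin{equation}\label{eq:E}
 \cE_{n,\rho}=\lim_{\lambda\to\infty}\lim_{\delta\to0}\cE(\delta,\lambda),\qquad
 \cE(\delta,\lambda)=F(\delta,\lambda)+n^2\log\delta-\frac ns\log\lambda .
\end{equation}
Both limits are monotone, by Lemma~\ref{lem:F}.

\begin{theorem}[Fixed number of impurities]\label{thm:fixed}
For every $\rho>0$ and $n\ge1$, the number $\cE_{n,\rho}$ is finite and
\[
 B_{N,n}=\big(1+o(1)\big)\,\frac{n}{es^2}\,e^{s\cE_{n,\rho}/n}
 \Big(\frac{eN}{n^2}\Big)^{sn}\qquad\text{as }N\to\infty .
\]
In particular,
\[
 \lim_{N\to\infty}\frac{B_{N,1}}{N^{1+\rho}}
 =\frac{e^{\rho+(1+\rho)\cE_{1,\rho}}}{(1+\rho)^2}\in(0,\infty).
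\]
\end{theorem}

\begin{theorem}[Growing number of impurities]\label{thm:unif}
There are $c,C>0$, depending only on $\rho$, such that for all $1\le n\le N$,
\[
 (cN/n)^{sn}\le B_{N,n}\le(CN/n)^{sn}.
\]
If $n^2\le N$, then $(cN/n^2)^{sn}\le B^{\rm F}_{N,n}\le B_{N,n}$. If $n^2\ge N$ and $N$ is large, then $B^{\rm F}_{N,n}\ge e^{c\sqrt N}$.
\end{theorem}

Thus for fixed $n$ the exponent does not depend on the statistics of the impurities. Since $B_{N,n}$ is monotone in $n$, it grows exponentially once $n\asymp N$. We do not prove that the fermionic lower bounds are sharp when $n\to\infty$.

We reformulate both theorems in terms of
\begin{equation}\label{eq:Gamma}
 \Gamma_{N,n}(\Lambda)=\sup_\psi\frac{\sum_\alpha\|A_\alpha\psi\|^2}{\langle\psi,(H_0+1)\psi\rangle},\qquad
 \kappa_{N,n}=\lim_{\Lambda\to\infty}\big(\Gamma_{N,n}(\Lambda)-\gamma_\Lambda\big).
\end{equation}
The limit exists by Lemma~\ref{lem:limit}. By dilation, replacing $H_0+1$ by $H_0+\mu$ turns the supremum into $\Gamma_{N,n}(\Lambda/\mu)$. So $H^\Lambda\ge-\mu$ if and only if $\Gamma_{N,n}(\Lambda/\mu)-\gamma_{\Lambda/\mu}\le s^{-1}\log\mu$. It follows that
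\begin{equation}\label{eq:B}
 B_{N,n}=\exp(s\kappa_{N,n}).
\end{equation}
The same holds for fermionic impurities, with $\Gamma^{\rm F}_{N,n}$ defined by restricting $\psi$. Let
\begin{equation}\label{eq:cstar}
 c_*=\frac{\cE_{n,\rho}}n+n-2n\log n-\frac1s\Big(1+\log\frac{s^2}n\Big)\in[-\infty,\infty].
\end{equation}
In view of \eqref{eq:B}, Theorems~\ref{thm:fixed} and~\ref{thm:unif} follow from the next two results.

\begin{theorem}[Upper bounds]\label{thm:ub}
\textup{(i)} For $1\le n\le N$ and $\Lambda\ge1$, with $C=C(\rho)$,
\[
 \Gamma_{N,n}(\Lambda)\le n\log(N/n)+s^{-1}\log\Lambda+Cn .
\]
\textup{(ii)} For fixed $n$, we have $\limsup_{N\to\infty}(\kappa_{N,n}-n\log N)\le c_*$.
\end{theorem}

\begin{theorem}[Lower bounds]\label{thm:lb}
\textup{(i)} For $N\ge2$, $1\le n\le N$ and $\Lambda\ge1$, with $C=C(\rho)$,
\[
 \Gamma_{N,n}(\Lambda)\ge n\log(N/n)+s^{-1}\log\Lambda-Cn .
\]
If $n^2\le N$, then $\Gamma^{\rm F}_{N,n'}(\Lambda)\ge n\log(N/n^2)+s^{-1}\log\Lambda-Cn$ for every $n'\ge n$.

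\noindent\textup{(ii)} For fixed $n$, the constant $c_*$ is finite and $\liminf_{N\to\infty}(\kappa_{N,n}-n\log N)\ge c_*$.
\end{theorem}

The exponent can be guessed by counting logarithmic scales. Suppose the impurities are confined together with kinetic energy of order $B$, so that each boson is bound by about $B/N$. A boson with energy between $B/N$ and $B$ sees one static source of strength $n$. A boson with energy above $B$ sees a single impurity, whose recoil reduces the effect by the factor $s$. Balancing against the coupling gives $n\log N+s^{-1}\log(\Lambda/B)\approx s^{-1}\log\Lambda$, that is, $B\approx N^{sn}$.

\subsection{Proof strategy}
In Section~\ref{sec:weights} we divide the kinetic energy among the pairs and apply the Cauchy--Schwarz inequality. Weighted estimates of this kind are standard for point interactions \cite{DFT,MS,GL}. Our weights are chosen so that both logarithms in the count above come with their exact coefficients. Section~\ref{sec:trial} gives a matching trial state. Its slow modes are static, as in Pekar's theory \cite{Pe}, and its fast modes follow the impurities, as in the work of Lee, Low and Pines \cite{LLP}.

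Section~\ref{sec:F} collects the properties of \eqref{eq:F} that we need. In Section~\ref{sec:ub} we lower the cutoff to a value independent of $N$, and then replace the field of the slowest bosons by a number, in the spirit of Bogoliubov. Section~\ref{sec:lb} proves the converse bound through a Legendre transform in $N$. Fr\"ohlich operators are a familiar description of an impurity in a given condensate \cite{CT,LT}. Here the condensate is itself bound by the impurities, and its density has to be optimised.

\subsection{Connection to collision local times}
The following interpretation is not used in the proofs. With a short-range potential in place of the contact force, the Feynman--Kac formula identifies the binding energy with the growth rate in time of an exponential moment. The exponent is the total collision time between $N$ planar Brownian motions of diffusivity $1$ and $n$ others of diffusivity $\rho$.

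For $n=1$ the bosons are independent given the path of the impurity. So $B_{N,1}$ plays the role of the $N$-th moment Lyapunov exponent of the parabolic Anderson model with one moving catalyst \cite{GHe}, in its planar continuum limit. Theorem~\ref{thm:fixed} says that these exponents grow like $N^{1+\rho}$.

\section{Dividing the kinetic energy}\label{sec:weights}

In this section we prove Theorem~\ref{thm:ub}(i). Here and in Section~\ref{sec:trial}, constants depend only on $\rho$.

\begin{lemma}\label{lem:pos}
The supremum in \eqref{eq:Gamma} may be restricted to nonnegative $\psi$ that are symmetric within each species. It is nondecreasing in $N$ and in $n$.
\end{lemma}

\begin{proof}
The operator $\sum_\alpha A_\alpha^*A_\alpha$ has a nonnegative, permutation invariant kernel. Replace $\psi$ by the square root of the average of $|\psi|^2$ over permutations. The denominator is unchanged, and by Cauchy--Schwarz the numerator does not decrease. For monotonicity, add a particle in a state of arbitrarily small kinetic energy. The new terms in the numerator are nonnegative.
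\end{proof}

Write $D=H_0+1$ and $\omega_i=\omega(p_i)$. For $\alpha=(i,j)$, let $\ind_\alpha=\ind\{\omega_i\le\Lambda\}$. An operator and its adjoint have the same norm, so
\begin{equation}\label{eq:dual}
 \Gamma_{N,n}(\Lambda)=\sup\Big\{\int\frac1D\Big|\sum_\alpha\ind_\alpha\,\xi_\alpha(z_\alpha)\Big|^2:\
 \sum_\alpha\|\xi_\alpha\|^2=1\Big\}.
\end{equation}
If $h_\alpha>0$ are functions of the configuration with $\sum_\alpha h_\alpha\le D$, then pointwise
\begin{equation}\label{eq:CS}
 \frac1D\Big|\sum_\alpha\ind_\alpha\xi_\alpha\Big|^2\le\sum_\alpha\ind_\alpha\frac{|\xi_\alpha|^2}{h_\alpha}.
\end{equation}

\subsection{The weights}
With an empty maximum read as zero, define
\[
 \tau=1+\max_i|p_i|^2+\sum_j|q_j|^2,\qquad
 \tau_{(i,j)}=1+|p_i+q_j|^2+\max_{i'\ne i}|p_{i'}|^2+\sum_{j'\ne j}|q_{j'}|^2 .
\]
Then $\tau_\alpha$ depends only on $z_\alpha$, and $\tau_\alpha\le3\tau$. Put
\[
 \sigma=\min_\alpha\tau_\alpha,\qquad
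 R=\frac{\min(1,\rho)}{20}\sqrt{\sigma\tau},\qquad
 D_*=1+\max_i\omega_i+\rho\sum_j\omega(q_j).
\]
Since $\sigma\le3\tau$ and $D_*\ge\frac12\min(1,\rho)\tau$, we have $R\ge c\sigma$ and $3R\le D_*$.

Next we choose shares $w_{ij}$ with $\sum_jw_{ij}=1$. If $\omega_i\le\sigma/n$, let $w_{ij}=1/n$. Otherwise let $w_{ij}$ be proportional to $\min(|q_j|^2,\sigma)+\sigma/n$. By the definition of $\sigma$, the sum of $|q_j|^2$ over all but one impurity is at most $\sigma$. So in the second case
\begin{equation}\label{eq:share}
 w_{ij}\ge\frac{\min(|q_j|^2,\sigma)+\sigma/n}{3\sigma}.
\end{equation}
Let $i_1,i_2$ be the bosons with the largest and second largest $|p_i|$, and let $j_1$ be the impurity with the largest $|q_j|$. Ties are broken by label, and $i_2$ is absent if $N=1$. Define
\[
 h_{(i,j)}=\frac R{Nn}+\omega_iw_{ij}\ind\{i\ne i_1\}
 +\frac Rn\ind\{i\in\{i_1,i_2\}\}+(D_*-3R)\ind\{(i,j)=(i_1,j_1)\}.
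\]
These weights sum to at most $\sum_{i\ne i_1}\omega_i+D_*=D$.

\subsection{Integration over one pair}

\begin{lemma}\label{lem:fibre}
Let $n\le N$. For every $\alpha$ and every value of $z_\alpha$,
\begin{equation}\label{eq:f1}
 \int_{\omega\le\Lambda}\frac{\dd p}{h_\alpha(p,z_\alpha)}
 \le n\log\frac Nn+Cn+\frac1s\log_+\frac\Lambda{\tau_\alpha}.
\end{equation}
If $\lambda\le\Lambda$ and all spectator bosons have energy at most $\lambda$, then
\begin{equation}\label{eq:f2}
 \int_{\lambda<\omega\le\Lambda}\frac{\dd p}{h_\alpha(p,z_\alpha)}
 \le\frac1s\log\frac\Lambda\lambda+Cn\min\big(1,\sqrt{\tau_\alpha/\lambda}\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\alpha=(i,j)$ and $t=\tau_\alpha$. Then $q_j=Q-p$ and $|Q|\le\sqrt t$. Let $u\le\sqrt t$ be the second largest modulus of a spectator boson momentum, with $u=0$ if $N\le2$. We distinguish three regions, using a constant $K\ge3$ that is fixed in the last one.

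\emph{Region I: $|p|<u$.} Here $i\notin\{i_1,i_2\}$. For every pair $\beta$, the function $\sqrt{\tau_\beta}$ is at least $u$ and is $\sqrt2$-Lipschitz in $p$. The same is then true of $\sqrt\sigma$. Hence $\sigma_0/6\le\sigma\le6\sigma_0$ on this region, where $\sigma_0$ is the value at $p=0$.

On the part where $\omega\le\sigma/n$ we have $h_\alpha\ge(\omega+c\sigma_0/N)/n$. This part contributes at most
\[
 n\int_0^{6\sigma_0/n}\frac{\dd\omega}{\omega+c\sigma_0/N}\le n\log\frac Nn+Cn .
\]
On the remaining part, $\sigma_0/(6n)<\omega\le\sigma_0$, and \eqref{eq:share} gives
\[
 \frac1{h_\alpha}\le\frac3\omega+\frac{18\sigma_0}{\omega\,\big(|Q-p|^2+\sigma_0/(6n)\big)} .
\]
The first term integrates to at most $3\log(6n)$. The functions $\omega^{-2}$ and $(|Q-p|^2+\sigma_0/(6n))^{-2}$ both have integral at most $Cn/\sigma_0$ over this part. By Cauchy--Schwarz, the second term integrates to at most $Cn$.

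\emph{Region II: $u<|p|\le K\sqrt t$.} Now $i\in\{i_1,i_2\}$, so $h_\alpha\ge R/n$. For $\beta\ne\alpha$, at least one of the particles $i,j$ is a spectator of $\beta$. Thus $\sqrt\sigma\ge\min(|p|/K,|Q-p|)$. Also $\tau\ge t/3$. The contribution is at most
\[
 \frac{Cn}{\sqrt t}\int_{|p|\le K\sqrt t}\Big(\frac K{|p|}+\frac1{|Q-p|}\Big)\dd p\le CK^2n .
\]

\emph{Region III: $|p|>K\sqrt t$.} Here $(i,j)=(i_1,j_1)$, $\sigma\le t$ and $\tau\le C|p|^2$. Therefore
\[
 h_\alpha\ge\omega(p)+\rho\,\omega(Q-p)-3R\ge s\omega\big(1-C_1\sqrt t/|p|\big),
\]
where $C_1$ does not depend on $K\ge3$. Take $K=\max(3,2C_1)$. Then $\omega>t$ and
\[
 1/h_\alpha\le(s\omega)^{-1}+C\sqrt t\,\omega^{-3/2}.
\]
For any $\lambda'\ge t$, the part of this region with $\lambda'<\omega\le\Lambda$ contributes at most $s^{-1}\log_+(\Lambda/\lambda')+C\sqrt{t/\lambda'}$.

Adding the three bounds with $\lambda'=t$ gives \eqref{eq:f1}. The domain in \eqref{eq:f2} misses Region~I, and it meets Region~II only if $\lambda<K^2t/2$. So \eqref{eq:f2} follows with $\lambda'=\max(\lambda,t)$.
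\end{proof}

Since $\tau_\alpha\ge1$, Theorem~\ref{thm:ub}(i) follows from \eqref{eq:dual}, \eqref{eq:CS} and \eqref{eq:f1}.

\section{A uniform lower bound}\label{sec:trial}

In this section we prove Theorem~\ref{thm:lb}(i). We describe the impurities by their positions $\mathbf y$. Then $A_{(i,j)}$ integrates the variable $p_i$ against $e^{ip_i\cdot y_j}$ over $\{\omega_i\le\Lambda\}$.

Let $\varphi(\mathbf y)$ be a real normalised state in the unit square. We take the $n$-fold product of the Dirichlet ground state or, for fermions, the Slater determinant of the first $n$ product sine eigenfunctions. Put $r=n$ in the first case and $r=n^2$ in the second, so that $\|\nabla\varphi\|^2\le Cr$. Write $\E$ for expectation under $\varphi^2$. The orbitals are bounded by $2$, so the joint density of two distinct positions is at most $32$.

With $\varepsilon=r/N\le1$, define
\[
 f_{\mathbf y}(p)=\frac{\ind\{\omega\le1\}}{\omega+\varepsilon}
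 +\frac{\ind\{1<\omega\le\Lambda\}}{ns\,\omega}\sum_je^{-ip\cdot y_j},\qquad
 Z=\|f_{\mathbf y}\|^2,\qquad
 \psi=\varphi\sqrt Z\,\Big(\frac{f_{\mathbf y}}{\sqrt Z}\Big)^{\otimes N}.
\]
We have $1/2\le Z\le2/\varepsilon$. Set
\[
 X=\log(1+1/\varepsilon)+\frac{\log\Lambda}{ns},\qquad
 W(y)=\int_{1<\omega\le\Lambda}\frac{e^{ip\cdot y}}\omega\,\dd p .
\]
Then $W(0)=\log\Lambda$. Plancherel's theorem gives $\|W\|_2\le C$, and hence $|\E W(y_j-y_{j'})|\le C$ for $j\ne j'$.

The kinetic energy of the bosons is
\[
 N\,\E\int\omega|f_{\mathbf y}|^2\,\dd p
 \le N\Big(\log(1+1/\varepsilon)+\frac{\log\Lambda}{ns^2}+C\Big).
\]
For the impurities, note that $f_{\mathbf y}(-p)=\overline{f_{\mathbf y}(p)}$. So the unit vector $g=f_{\mathbf y}/\sqrt Z$ is orthogonal to its derivatives in $\mathbf y$, and $Z\|\nabla g\|^2=\|\nabla f_{\mathbf y}\|^2-|\nabla\sqrt Z|^2$. At fixed $\mathbf y$, since $N\ge2$,
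\[
 \|\nabla\psi\|^2=|\nabla(\varphi\sqrt Z)|^2+N\varphi^2Z\|\nabla g\|^2
 \le2Z|\nabla\varphi|^2+N\varphi^2\|\nabla f_{\mathbf y}\|^2 .
\]
Moreover $\frac\rho2\|\nabla f_{\mathbf y}\|^2=\rho\log\Lambda/(ns^2)$. Using $Z\le2N/r$ and $1+\rho=s$, we obtain
\[
 \langle\psi,(H_0+1)\psi\rangle\le N(X+C).
\]

The numerator in \eqref{eq:Gamma} equals $N\sum_j\E V_j^2$, where
\[
 V_j=\int_{\omega\le1}\frac{\cos(p\cdot y_j)}{\omega+\varepsilon}\,\dd p
 +\frac1{ns}\sum_{j'}W(y_j-y_{j'}).
\]
As $\cos(p\cdot y_j)\ge1-2\omega$, we have $\E V_j\ge X-C$. If $X\ge3C$, the quotient is at least $n(X-C)^2/(X+C)\ge n(X-3C)$. The last bound is trivial otherwise. Since $nX\ge n\log(N/r)+s^{-1}\log\Lambda$, this proves the claim for $n$ impurities.

For $n'>n$ fermions, put the additional ones outside the square, in states of arbitrarily small kinetic energy, and antisymmetrise. All operators are local in $\mathbf y$, so no exchange terms arise. The new terms in the numerator are nonnegative. \qed

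\section{The Fr\"ohlich energy}\label{sec:F}

From now on $n$ is fixed, constants may depend on it, and we write $\Gamma_N$ and $\kappa_N$. Let $a^{(j)}_{\delta,\lambda}$ be the $j$-th summand of $a_{\delta,\lambda}$, and let $\cN$ be the number operator. For a symmetric $N$-boson state,
\[
 \sum_\alpha\|A_\alpha\psi\|^2=\sum_j\|a^{(j)}_{0,\Lambda}\psi\|^2 .
\]
Dilation gives, for $\beta>0$,
\begin{equation}\label{eq:scale}
 \sup\spec\big(\sqrt\beta\,(a_{\delta,\lambda}+a^*_{\delta,\lambda})-H_0\big)
 =\beta F(\delta/\beta,\lambda/\beta).
\end{equation}

\begin{lemma}\label{lem:F}
Let $0<\delta<\lambda$.
\begin{enumerate}
\item[(a)] $0\le F(\delta,\lambda)\le n^2\log(\lambda/\delta)$, and $\cE(\delta,\lambda)$ is nondecreasing in $\delta$.
\item[(b)] $\cE(\delta,\lambda)$ is nondecreasing in $\lambda$.
\item[(c)] For every $\varepsilon>0$,
\[
 \sup\spec\big(a_{0,\lambda}+a^*_{0,\lambda}-H_0-\varepsilon\cN\big)
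 \ge F(\delta,\lambda)-n^2\log(1+\varepsilon/\delta).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For a normalised state $\Psi$ of finite energy, let
\[
 \zeta(p)=\operatorname{Re}\Big\langle\Psi,\sum_je^{ip\cdot y_j}a_p\Psi\Big\rangle,\qquad
 \nu(p)=\|a_p\Psi\|^2 .
\]
The expectation of the operator in \eqref{eq:F} is
\begin{equation}\label{eq:func}
 \int\big(2\zeta\,\ind\{\delta<\omega\le\lambda\}-\omega\nu\big)\dd p
 -\frac\rho2\|\nabla_{\mathbf y}\Psi\|^2 .
\end{equation}
Since $\zeta^2\le n^2\nu$, we have
\begin{equation}\label{eq:square}
 2\zeta-\omega\nu\le n^2/\omega .
\end{equation}
Modes outside $\{\delta<\omega\le\lambda\}$ are decoupled and may be put in the vacuum. Thus $F(\delta,\lambda)$ is also the supremum of \eqref{eq:func} with the integral restricted to this set.

(a) Vacuum states give $F\ge0$. Integrating \eqref{eq:square} gives the upper bound. It also gives $F(\delta',\lambda)\le F(\delta,\lambda)+n^2\log(\delta/\delta')$ for $\delta'<\delta$, which is the monotonicity.

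(b) Take a trial state $\Psi$ without bosons above $\lambda$. Replacing it by its modulus, we may assume that it is nonnegative in the momentum representation. Then $\langle\Psi,e^{ip\cdot(y_j-y_{j'})}\Psi\rangle\ge0$, so
\[
 S(p):=\Big\|\sum_je^{ip\cdot y_j}\Psi\Big\|^2\ge n .
\]
For $\Lambda>\lambda$, put the modes $\lambda<\omega\le\Lambda$ in the coherent state with amplitude $f_{\mathbf y}=(s\omega)^{-1}\sum_je^{-ip\cdot y_j}$. Because $\langle f_{\mathbf y},\nabla f_{\mathbf y}\rangle$ is real, $\|\nabla_{\mathbf y}\Psi\|^2$ increases by exactly $\|\nabla f_{\mathbf y}\|^2$. The gain in \eqref{eq:func}, now with cutoff $\Lambda$, is
\[
 \int_{\lambda<\omega\le\Lambda}\frac{(2s-1)S(p)-n\rho}{s^2\omega}\,\dd p
 \ge\frac ns\log\frac\Lambda\lambda .
\]

(c) Let $\vartheta=\ind\{\delta<\omega\le\lambda\}\,\omega/(\omega+\varepsilon)$. The second quantisation of the isometry $f\mapsto(\vartheta f,\sqrt{1-\vartheta^2}f)$ maps $\cF$ into $\cF\otimes\cF$. Apply it to $\Psi$ and trace out the second factor. In the resulting mixed state, $(\zeta,\nu)$ becomes $(\vartheta\zeta,\vartheta^2\nu)$, and the kinetic energy of the impurities is unchanged. Since $(\omega+\varepsilon)\vartheta^2=\omega\vartheta$, the operator in (c) has expectation
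\[
 \int\vartheta\,(2\zeta-\omega\nu)\,\dd p-\frac\rho2\|\nabla_{\mathbf y}\Psi\|^2 .
\]
By \eqref{eq:square}, this falls below \eqref{eq:func} by at most
\[
 n^2\int_\delta^\lambda\frac{\varepsilon\,\dd\omega}{\omega(\omega+\varepsilon)}
 \le n^2\log(1+\varepsilon/\delta).\qedhere
\]
\end{proof}

\section{The sharp upper bound}\label{sec:ub}

In this section we prove Theorem~\ref{thm:ub}(ii). We first pass to a cutoff that does not depend on $N$. At that cutoff we then compare $\Gamma_N$ with the Fr\"ohlich energy. Write $L=\log N$.

\subsection{Lowering the cutoff}

\begin{lemma}\label{lem:UV}
For all $N\ge\max(2,n)$ and $\lambda\ge2$,
\[
 \kappa_N\le\max\big(\Gamma_N(\lambda),\,nL+C\big)-\gamma_\lambda+\frac C{\log\lambda}.
\]
\end{lemma}

\begin{proof}
Let $\Lambda\ge\lambda$ and $0<\eta\le1$. Take $\xi$ within $\eta$ of the supremum in \eqref{eq:dual}. Comparing \eqref{eq:CS} and \eqref{eq:f1} with Theorem~\ref{thm:lb}(i) gives
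\[
 \sum_\alpha\int|\xi_\alpha|^2\log\min(\tau_\alpha,\Lambda)\le C .
\]
Hence the sets $\{\tau_\alpha>\sqrt\lambda\}$ carry total mass at most $C/\log\lambda$, and
\begin{equation}\label{eq:tight}
 \sum_\alpha\int|\xi_\alpha|^2\min\big(1,\sqrt{\tau_\alpha/\lambda}\big)\le\frac C{\log\lambda}.
\end{equation}
Call $z_\alpha$ low if all its spectator bosons have energy at most $\lambda$. Let $x\in[0,1]$ be the mass of $\xi$ on low configurations.

In \eqref{eq:dual}, the region where all bosons have energy at most $\lambda$ involves only low configurations. It contributes at most $x\Gamma_N(\lambda)$. On the complement we use \eqref{eq:CS}. If $z_\alpha$ is low, the integral over $p$ is restricted to $\omega>\lambda$, and \eqref{eq:f2} applies. Otherwise $\tau_\alpha\ge\lambda$, and we use \eqref{eq:f1}. Together with \eqref{eq:tight}, this yields
\[
 \Gamma_N(\Lambda)-\eta\le x\Gamma_N(\lambda)+(1-x)(nL+C)+\gamma_\Lambda-\gamma_\lambda+\frac C{\log\lambda}.
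\]
Let $\eta\to0$ and $\Lambda\to\infty$.
\end{proof}

\subsection{Eliminating the soft bosons}
Fix $\lambda\ge2$ and set $\delta=L^{-8}$ and $w=L^{-2}$. Call a boson soft if its energy is at most $\delta$, and hard otherwise. For $\varepsilon>0$, let
\[
 \ell(\varepsilon)=\int_{\omega\le\delta}\frac{\dd p}{\omega+\varepsilon}=\log(1+\delta/\varepsilon).
\]

\begin{lemma}\label{lem:soft}
For large $N$ there are $t>0$ and a normalised $\Psi\in L^2(\R^{2n})\otimes\cF$ of finite energy such that, with $X=\inf_{\varepsilon>0}\sqrt{\ell(\varepsilon)(t+\varepsilon N)}>0$,
\begin{equation}\label{eq:soft}
 (1-CL^{-2})\,\Gamma_N(\lambda)\big(1+t+\langle\Psi,H_0\Psi\rangle\big)
 \le\sum_j\big\|\big(X+a^{(j)}_{\delta,\lambda}\big)\Psi\big\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $T$ be the total energy of the soft bosons. Start from a nonnegative symmetric near-maximiser in \eqref{eq:Gamma} with cutoff $\lambda$. Split it according to the interval containing $T$, in a uniformly shifted grid of mesh $w$. The denominators of the pieces add up exactly.

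The kernel in the numerator is nonnegative, and it connects only configurations whose values of $T$ differ by at most $\delta$. The grid separates two such values with probability at most $\delta/w$. So for some shift the numerators of the pieces add up to at least $1-\delta/w$ times the original one. We therefore find $t>0$ and a normalised symmetric $\psi$, supported in $\{t-w\le T\le t\}$, whose quotient is at least $(1-L^{-2})\Gamma_N(\lambda)$.

Factor $\cF$ into its soft and hard parts. We regard $\psi$ as a function of the impurity momenta $\mathbf q$ and the hard momenta $\mathbf k$, with values in the soft Fock space. Let $\chi$ be the probability density proportional to $\prod_je^{-|q_j|/w}$. For any such vector-valued function $\phi$, put
\[
 (\mathsf S\phi)(\mathbf q,\mathbf k)
 =\Big(\int\chi(\mathbf q-\mathbf q')\,\|\phi(\mathbf q',\mathbf k)\|^2\,\dd\mathbf q'\Big)^{1/2}.
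\]
The map $\mathsf S$ preserves norms, is subadditive, and commutes with translations of $\mathbf q$. Let $\Psi=\mathsf S\psi$, viewed as a state without soft bosons. Since $\chi$ is centred with variance $O(w^2)$,
\begin{equation}\label{eq:den}
 \langle\psi,(H_0+1)\psi\rangle\ge(1-Cw)\big(1+t+\langle\Psi,H_0\Psi\rangle\big).
\end{equation}

For the hard modes, Minkowski's inequality gives $\mathsf S(a^{(j)}_{\delta,\lambda}\psi)\le a^{(j)}_{\delta,\lambda}\Psi$. For the soft modes, Cauchy--Schwarz gives
\[
 \big\|(a^{(j)}_{0,\delta}\psi)(\mathbf q,\mathbf k)\big\|^2
 \le\ell(\varepsilon)\int_{\omega\le\delta}(\omega+\varepsilon)\,
 \|a_p\psi(q_1,\dots,q_j-p,\dots,q_n,\mathbf k)\|^2\,\dd p .
\]
After convolution with $\chi$, removing the shift by $p$ costs a factor at most $e^{\sqrt{2\delta}/w}\le1+CL^{-2}$. The integral over $p$ then becomes the quadratic form of $T$ plus $\varepsilon$ times the number of soft bosons. This sum is at most $t+\varepsilon N$ on the support of $\psi$. Optimising over $\varepsilon$ shows that $\mathsf S(a^{(j)}_{0,\delta}\psi)\le(1+CL^{-2})X\Psi$. Hence
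\[
 \|a^{(j)}_{0,\lambda}\psi\|\le(1+CL^{-2})\big\|\big(X+a^{(j)}_{\delta,\lambda}\big)\Psi\big\| .
\]
Combining this with \eqref{eq:den} proves \eqref{eq:soft}.
\end{proof}

\subsection{Optimising the soft field}

\begin{lemma}\label{lem:IR}
For fixed $\lambda\ge2$, we have $\limsup_{N\to\infty}(\Gamma_N(\lambda)-nL)\le c_*+\gamma_\lambda$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:ub}(i), the upper limit is not $+\infty$. We may assume that it is finite, and we pass to a subsequence attaining it. Let $G=(1-CL^{-2})\Gamma_N(\lambda)$ be the factor in \eqref{eq:soft}, so that $G=\Gamma_N(\lambda)+o(1)$. Put
\[
 b=\frac{X^2}{G^2},\qquad
 \eta=\frac{n\log(\lambda/\delta)}G=O\Big(\frac{\log L}L\Big),\qquad
 \beta=\frac b{(1-\eta)^2}.
\]
By Cauchy--Schwarz, $\|a^{(j)}_{\delta,\lambda}\Psi\|^2\le\log(\lambda/\delta)\langle\Psi,H_0\Psi\rangle$. Expand the squares in \eqref{eq:soft}, divide by $G$, and use \eqref{eq:scale}. This gives
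\begin{align*}
 1+t&\le nbG+\big\langle\Psi,\big(\sqrt b\,(a_{\delta,\lambda}+a^*_{\delta,\lambda})-(1-\eta)H_0\big)\Psi\big\rangle\\
 &\le nbG+\frac b{1-\eta}F(\delta/\beta,\lambda/\beta).
\end{align*}
On the other hand, the definition of $X$ with $\varepsilon=n^2b/N$ gives
\[
 t\ge\frac{bG^2}{\ell(\varepsilon)}-\varepsilon N\ge b\big(2nG-n^2\ell(\varepsilon)-n^2\big).
\]
By Lemma~\ref{lem:F}(a), $\eta F(\delta/\beta,\lambda/\beta)\to0$ uniformly in $\beta$. Consequently,
\begin{equation}\label{eq:key}
 nG\le F(\delta/\beta,\lambda/\beta)+n^2\log\Big(1+\frac{\delta N}{n^2b}\Big)+n^2-\frac1b+o(1).
\end{equation}
Inserting $F\le n^2\log(\lambda/\delta)$, we find
\[
 nG-n^2L\le n^2\log\Big(\frac\lambda{\delta N}+\frac\lambda{n^2b}\Big)+n^2-\frac1b+o(1).
\]
The left side is bounded and $\delta N\to\infty$, so $b$ stays away from $0$ and $\infty$. Along a further subsequence, $b$ and $\beta$ converge to some $b_0\in(0,\infty)$.

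By Lemma~\ref{lem:F}(a,b), $\limsup\cE(\delta/\beta,\lambda/\beta)\le\cE_{n,\rho}$. So \eqref{eq:key} and \eqref{eq:E} give
\[
 \lim\,(nG-n^2L)\le\cE_{n,\rho}+n^2-2n^2\log n+\frac ns\log\lambda
 -\Big(\frac ns\log b_0+\frac1{b_0}\Big).
\]
The last bracket is smallest at $b_0=s/n$. For that value the right side equals $n(c_*+\gamma_\lambda)$, by \eqref{eq:cstar}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}\textup{(ii)}]
Lemmas~\ref{lem:UV} and~\ref{lem:IR} give
\[
 \limsup_{N\to\infty}(\kappa_N-n\log N)\le\max(c_*,\,C-\gamma_\lambda)+C/\log\lambda .
\]
Let $\lambda\to\infty$.
\end{proof}

\section{The sharp lower bound}\label{sec:lb}

In this section we prove Theorem~\ref{thm:lb}(ii). We bound the Legendre transform of $\kappa_N$ from below, and then use the upper bound to locate its maximiser.

\begin{lemma}\label{lem:leg}
For every $\varepsilon>0$,
\[
 \sup_{N\ge1}\big(\kappa_N-n\varepsilon(N-1)\big)\ge c_*+n\big(\log(1/\varepsilon)-1\big).
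\]
\end{lemma}

\begin{proof}
Let $\mu=n/s$, and let $\Psi$ be a normalised state with $N$-boson components $\psi_N$. The dilated form of \eqref{eq:Gamma} and Cauchy--Schwarz give
\[
 2|\langle\psi_{N-1},a_{0,\Lambda}\psi_N\rangle|
 \le n\Gamma_N(\Lambda/\mu)\|\psi_{N-1}\|^2+\langle\psi_N,(H_0+\mu)\psi_N\rangle .
\]
Sum over $N\ge1$ and apply Lemma~\ref{lem:F}(c) with $n^2\varepsilon$ in place of $\varepsilon$. We obtain
\[
 F(\delta,\Lambda)-n^2\log(1+n^2\varepsilon/\delta)
 \le\mu+n\sup_N\big(\Gamma_N(\Lambda/\mu)-n\varepsilon(N-1)\big).
\]
Subtracting $\mu+n\gamma_{\Lambda/\mu}$ and dividing by $n$ turns this into
\[
 \frac{\cE(\delta,\Lambda)}n-n\log(\delta+n^2\varepsilon)-\frac1s\Big(1+\log\frac{s^2}n\Big)
 \le\sup_N\big(\Gamma_N(\Lambda/\mu)-\gamma_{\Lambda/\mu}-n\varepsilon(N-1)\big).
\]
Let $\delta\to0$ and then $\Lambda\to\infty$. By Theorem~\ref{thm:ub}(i), the supremum can be restricted to a finite set of $N$ that does not depend on large $\Lambda$. So the limit passes inside it.
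\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}\textup{(ii)}]
Lemma~\ref{lem:leg} and Theorem~\ref{thm:ub}(i) give $c_*<\infty$. Theorems~\ref{thm:ub}(ii) and~\ref{thm:lb}(i) give $c_*>-\infty$.

Let $N_\varepsilon$ attain the supremum in Lemma~\ref{lem:leg}. Then $N_\varepsilon\to\infty$ as $\varepsilon\to0$, and
\[
 \kappa_{N_\varepsilon}-n\log N_\varepsilon
 \ge c_*+n\big(\varepsilon N_\varepsilon-1-\log(\varepsilon N_\varepsilon)\big)-n\varepsilon .
\]
The left side is at most $c_*+o(1)$, by Theorem~\ref{thm:ub}(ii). The function $x-1-\log x$ is nonnegative, and it tends to zero only as $x\to1$. Hence $\varepsilon N_\varepsilon\to1$ and $\kappa_{N_\varepsilon}-n\log N_\varepsilon\to c_*$.

Fix $\eta>0$ and take $\varepsilon=(1+\eta)/N$. For large $N$ we have $N_\varepsilon\le N$, so Lemma~\ref{lem:pos} gives
\[
 \kappa_N\ge\kappa_{N_\varepsilon}=n\log N+c_*-n\log(1+\eta)+o(1).
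\]
Letting $\eta\to0$ completes the proof.
\end{proof}

\appendix
\section{The zero-range limit}\label{app}

Here $N$ and $n$ are fixed, and constants may depend on them. For fixed $z_\alpha$, completing the square gives
\[
 D=s\,\omega(p-\rho Q/s)+D_\alpha(z_\alpha),
\]
where $D_\alpha$ is $1+\rho\,\omega(Q)/s$ plus the kinetic energy of the spectators. For $\Lambda\le\infty$, let
\[
 O^\Lambda(\xi)=\sum_{\alpha\ne\beta}\int\frac{\ind_\alpha\ind_\beta\,\overline{\xi_\alpha}\,\xi_\beta}D .
\]

\begin{lemma}\label{lem:limit}
The limit $\kappa_{N,n}$ exists, is finite, and equals
\begin{equation}\label{eq:STM}
 \sup_\xi\Big(O^\infty(\xi)-\frac1s\sum_\alpha\int|\xi_\alpha|^2\log D_\alpha\Big),
\end{equation}
where $\xi$ is normalised and compactly supported. The same holds for fermionic impurities, with the corresponding symmetry imposed on $\xi$.
\end{lemma}

\begin{proof}
By \eqref{eq:dual}, $\Gamma_{N,n}(\Lambda)-\gamma_\Lambda$ is the supremum of
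\[
 J^\Lambda(\xi)=O^\Lambda(\xi)-\sum_\alpha\int|\xi_\alpha|^2d^\Lambda_\alpha,\qquad
 d^\Lambda_\alpha=\gamma_\Lambda-\int_{\omega\le\Lambda}\frac{\dd p}D .
\]
We have $d^\Lambda_\alpha\to s^{-1}\log D_\alpha$ uniformly on compact sets. Centring the disc of integration at $\rho Q/s$ increases the integral, so
\begin{equation}\label{eq:diag}
 d^\Lambda_\alpha\ge-s^{-1}\log\big(D_\alpha^{-1}+(s\Lambda)^{-1}\big).
\end{equation}
By \eqref{eq:CS} applied to $|\xi|$ without cutoff,
\[
 |O^\Lambda(\xi)|\le\sum_\alpha\int|\xi_\alpha|^2\big(h_\alpha^{-1}-D^{-1}\big)\le C\|\xi\|^2 .
\]
The last step uses \eqref{eq:f1} as $\Lambda\to\infty$, together with $D_\alpha\le C\tau_\alpha$. For $n>N$, the proof of \eqref{eq:f1} applies with $\log_+(N/n)$ in place of $\log(N/n)$.

If $z_\alpha$ and $z_\beta$ are bounded and $\alpha\ne\beta$, then all momenta are bounded. So on families supported in a given compact set, $O^\Lambda=O^\infty$ for large $\Lambda$. Writing $\kappa$ for the finite number \eqref{eq:STM}, we conclude that $\liminf_\Lambda\sup J^\Lambda\ge\kappa$.

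For the converse, split a normalised $\xi$ at $D_\alpha=R$, and let $x$ be the norm of its part on $\{D_\alpha>R\}$. By \eqref{eq:diag} and the bound on $O^\Lambda$, uniformly in $\xi$,
\[
 J^\Lambda(\xi)\le\kappa(1-x^2)+3Cx-\frac{x^2}s\log\frac R2+o(1)\qquad\text{as }\Lambda\to\infty .
\]
Maximise over $x\in[0,1]$, let $\Lambda\to\infty$, and then let $R\to\infty$. This gives $\limsup_\Lambda\sup J^\Lambda\le\kappa$. The splitting preserves permutation symmetries, so the fermionic case is the same.
\end{proof}

Up to dilation and a positive factor, $s^{-1}\log\mu$ minus the expression in \eqref{eq:STM} is the Skornyakov--Ter-Martirosyan form at energy $-\mu$, which defines the contact Hamiltonian in \cite{DFT,GH}. That form is nonnegative exactly when $\mu\ge e^{s\kappa_{N,n}}$. Thus \eqref{eq:B} is the binding energy of the operator in Theorem~A.

\begin{thebibliography}{99}

\bibitem{BP} B.~Bazak and D.~S. Petrov,
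\emph{Energy of $N$ two-dimensional bosons with zero-range interactions},
New J. Phys. \textbf{20} (2018), 023045.

\bibitem{Br} I.~V. Brodsky, M.~Yu. Kagan, A.~V. Klaptsov, R.~Combescot and X.~Leyronas,
\emph{Exact diagrammatic approach for dimer-dimer scattering and bound states of three and four resonantly interacting particles},
Phys. Rev. A \textbf{73} (2006), 032724.

\bibitem{CT} F.~M. Cucchietti and E.~Timmermans,
\emph{Strong-coupling polarons in dilute gas Bose--Einstein condensates},
Phys. Rev. Lett. \textbf{96} (2006), 210401.

\bibitem{DFT} G.~Dell'Antonio, R.~Figari and A.~Teta,
\emph{Hamiltonians for systems of $N$ particles interacting through point interactions},
Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{60} (1994), 253--290.

\bibitem{DR} J.~Dimock and S.~G. Rajeev,
\emph{Multi-particle Schr\"odinger operators with point interactions in the plane},
J. Phys. A \textbf{37} (2004), 9157--9173.

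\bibitem{FS} R.~L. Frank and R.~Seiringer,
\emph{Large particle number asymptotics for point-interacting bosons in the plane},
arXiv:2611.06669, 2026.

\bibitem{GHe} J.~G\"artner and M.~Heydenreich,
\emph{Annealed asymptotics for the parabolic Anderson model with a moving catalyst},
Stochastic Process. Appl. \textbf{116} (2006), 1511--1529.

\bibitem{GH} M.~Griesemer and M.~Hofacker,
\emph{From short-range to contact interactions in two-dimensional many-body quantum systems},
Ann. Henri Poincar\'e \textbf{23} (2022), 2769--2818.

\bibitem{GL} M.~Griesemer and U.~Linden,
\emph{Stability of the two-dimensional Fermi polaron},
Lett. Math. Phys. \textbf{108} (2018), 1837--1849.

\bibitem{HS} H.-W. Hammer and D.~T. Son,
\emph{Universal properties of two-dimensional boson droplets},
Phys. Rev. Lett. \textbf{93} (2004), 250408.

\bibitem{LT} J.~Lampart and A.~Triay,
\emph{Validity of the Fr\"ohlich model for a mobile impurity in a Bose--Einstein condensate},
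arXiv:2411.11655, 2024.

\bibitem{LLP} T.~D. Lee, F.~E. Low and D.~Pines,
\emph{The motion of slow electrons in a polar crystal},
Phys. Rev. \textbf{90} (1953), 297--302.

\bibitem{MS} T.~Moser and R.~Seiringer,
\emph{Stability of a fermionic $N+1$ particle system with point interactions},
Comm. Math. Phys. \textbf{356} (2017), 329--355.

\bibitem{Pe} S.~I. Pekar,
\emph{Untersuchungen \"uber die Elektronentheorie der Kristalle},
Akademie-Verlag, 1954.

\bibitem{NM}
\emph{Stability and thermodynamic limit of $N+M$ fermion systems with point interactions},
arXiv:2612.22150, 2026.

\end{thebibliography}
\end{document}
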